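\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large EXACT CONDITIONS FOR THE GENERALIZED SECOND LAW OF THERMODYNAMICS
WITH HOLOGRAPHIC DARK ENERGY IN THE DGP BRANE WORLD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find necessary and sufficient conditions for the generalized second law on
the event horizon of a flat DGP brane containing dust and holographic dark
energy. The first law is assumed, and the fluids may exchange energy at the
rate $3\beta H\rho_D$, with $0\le\beta\le1/3$. On the normal branch the second
law holds at all times if and only if $(1+\beta)c^2>1$ and the initial dust mass
inside the horizon does not exceed a finite, positive critical value. For
$\beta=0$ we enclose the threshold between two elementary curves. On the
self-accelerating branch the model has no consistent solution when
$(1+\beta)c^2\ge1$, and otherwise exactly one solution obeys the law. Every
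remaining solution on either branch violates it during exactly one finite
epoch. We also show, for any dark energy and any spatial curvature, that the
law holds throughout the future if and only if the total effective fluid never
crosses the phantom divide.
\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

Supernova observations show that the cosmic expansion is accelerating [1]. The
cause may be a dark energy (DE) component or a change in gravity at large
distances. The Dvali-Gabadadze-Porrati (DGP) model [2] realizes the second
possibility by placing the universe on a brane in a flat five-dimensional bulk,
which becomes important beyond a crossover length $r_c$. Its cosmology has a
self-accelerating branch ($\epsilon=+1$) and a normal branch ($\epsilon=-1$).

Since gravitational field equations are closely tied to the Clausius relation
[3], it is natural to test such models against the generalized second law of
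thermodynamics (GSLT). This law requires that the entropy of a horizon together
with that of its contents never decrease. On the apparent horizon it is known
to hold in DGP cosmology [4]. On the event horizon it can fail even in Einstein
gravity [5], depending on the equation of state [6]. Davies [7] proved that the
event horizon grows for a fluid that remains non-phantom, and Mohseni Sadjadi
[8] that it shrinks for one that remains phantom. Local conditions at a
transition between these regimes were discussed in [8,9].

The event horizon has a special role for holographic dark energy (HDE), whose
density $3c^2/R_E^2$ is fixed by the horizon radius $R_E$ [10]. In Einstein
gravity a non-decreasing horizon area requires $c\ge1$ [10], and for $c<1$ the
Hubble rate has a turning point [11]. Wu, Cai and Zhu [12] placed HDE on the
DGP brane and integrated the equations numerically. Using the method of [13],
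Dutta, Chakraborty and Ansari [14] computed the entropy rate of this model.
They obtained inequalities to be checked at each instant, and concluded from
plots that the GSLT holds on the event horizon for $\epsilon=-1$ and fails for
$\epsilon=+1$. The interacting model was considered in [15], where the sign of
the entropy rate was left undetermined. These works do not determine which
parameters and initial data respect the law over the whole evolution.

There is also a question of consistency. The differential equation used for
$R_E$ has solutions which are not the event horizon [16]. Yerokhin [17] and
Suresh Kumar et al.\ [18] recently analysed this problem for generalized
entropies with the ordinary Friedmann equation. They found spurious solutions
separated from singular ones by an unstable de Sitter state, whereas for
standard HDE no spurious solution occurs [18]. We shall meet their pattern for
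standard HDE on the self-accelerating brane.

The aim of this paper is to settle the problem of [14] for all $c$, all $r_c$
and all solutions with a matter era, on both branches and with an interaction
included. The treatment is analytic. The results are statements {\bf I}--{\bf IV}
below, and they correct the conclusions of [14] for both branches.

Section 2 reduces the model to a planar system. Section 3 derives the
conditions for the GSLT, and section 4 applies them to the parameter values
used in earlier work.

\section{\normalsize\bf{Interacting HDE in the DGP model}}

In units $8\pi G=1$, a flat expanding brane obeys [2]
$$H^2-\epsilon\frac{H}{r_c}=\frac{\rho_m+\rho_D}{3},\qquad H=\frac{\dot a}{a}>0.
\eqno(2.1)$$
The dust and the DE satisfy
$$\dot\rho_m+3H\rho_m=3\beta H\rho_D,\qquad
\dot\rho_D+3H(1+\omega_D)\rho_D=-3\beta H\rho_D.\eqno(2.2)$$
We take $0\le\beta\le1/3$. The model of [14] is $\beta=0$, and $\beta>0$ is the
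interaction of [15] with decay rate $\Gamma=3\beta H$. The holographic density
is
$$\rho_D=\frac{3c^2}{R^2},\qquad R=R_E\equiv a\int_t^{t_f}\frac{dt}{a},\eqno(2.3)$$
where $c>0$ and $t_f\le\infty$ is the end of the expansion. Differentiation gives
$$\dot R=HR-1,\qquad\mbox{that is,}\qquad \frac{d}{dt}\frac Ra=-\frac1a.\eqno(2.4)$$
A positive solution of (2.4) differs from $R_E$ by a constant multiple of $a$.
Hence [16--18]
$$R=R_E\quad\Longleftrightarrow\quad R/a\to0\ \mbox{ as }\ t\to t_f.\eqno(2.5)$$

By a \emph{local solution} we mean a maximal solution of (2.1), (2.2) and (2.4),
with $\rho_D=3c^2/R^2$ and $R>0$, which has a matter era:
$a^3\rho_m\to M>0$ as $a\to0$. For $\beta=0$ this is true of every solution with
$\rho_m>0$. A local solution is \emph{admissible} if it satisfies (2.5). Only
admissible solutions solve the model. We identify solutions that differ by a
shift of $t$ or a rescaling of $a$.

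\subsection{\normalsize\bf{Evolution equations and equations of state}}

Introduce the variables
$$x=\frac1{HR},\qquad s=-\frac{\epsilon}{Hr_c},\qquad h=-\frac{\dot H}{H^2},\eqno(2.6)$$
and the abbreviations
$$C=(1+\beta)c^2,\qquad b=C-1,\qquad \delta=\frac{2\beta}{1+\beta}\le\frac12,\qquad
g(x)=x^2\,[1+2x+\delta(1-x)].\eqno(2.7)$$
A subscript $x$ denotes $d/dx$, and a prime denotes $d/dN$ with $N=\ln a$. Note
that $g_x>0$ for $x>0$ and that $g(1)=3$. Eq.~(2.1) reads
$$\frac{\rho_m}{3H^2}=1+s-c^2x^2.\eqno(2.8)$$
By (2.2), $\rho_m\ge Ma^{-3}>0$. Thus $s>0$ on the normal branch and $-1<s<0$ on
the self-accelerating branch. Differentiating (2.1), and using (2.2) and
$R'/R=1-x$, we obtain the closed system
$$x'=x(h-1+x),\qquad s'=sh,\qquad h=\frac{3(1+s)-Cg(x)}{2+s}.\eqno(2.9)$$
The equations of state of the DE and of the total effective fluid are
$\omega_D=-\frac13-\frac23x-\beta$ and $\omega_t=-1+\frac23h$. The sign of $x'$ is
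that of
$$D\equiv(2+s)(h-1+x)=1+2x+(2+x)s-Cg.\eqno(2.10)$$

While $a$ is bounded, $\rho_m\ge Ma^{-3}$ keeps $H$ away from zero. Then $s$ is
bounded, and so is $x$ by (2.8). Every local solution therefore continues to
$a\to\infty$. Since $(\ln(R/a))'=-x$, it is admissible exactly when
$$\int^\infty x\,dN=\infty.\eqno(2.11)$$

With the usual present-day parameters $\Omega_{m0}$, $\Omega_{D0}$ and
$\Omega_{r_c}=1/(4r_c^2H_0^2)$, the present state is
$$x_0=\frac{\sqrt{\Omega_{D0}}}{c},\qquad s_0=-2\epsilon\sqrt{\Omega_{r_c}},\qquad
\Omega_{D0}=1+s_0-\Omega_{m0}.\eqno(2.12)$$

\subsection{\normalsize\bf{The matter era and the de Sitter state}}

As $a\to0$, $R/a$ increases, so $\rho_D=O(a^{-2})$ and $H^2\sim M/(3a^3)$. By (2.4),
$R/a$ then has a finite limit $\chi_0$. The orbit thus starts at $(x,s)=(0,0)$,
and
$$\kappa\equiv\lim_{a\to0}\frac{|s|}{x^3}=\frac{M\chi_0^3}{3r_c}=\frac{2G{\cal M}}{r_c},
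\qquad {\cal M}=\frac{4\pi}{3}M\chi_0^3.\eqno(2.13)$$
Here ${\cal M}$ is the dust mass initially inside the radius $R$, and $\kappa$ is
its Schwarzschild radius in units of $r_c$.

Conversely, on any orbit with $x>0$, $s\ne0$ that starts at the origin, $x$ and
$s$ decay exponentially as $N\to-\infty$ and $h=\frac32+O(x^2+|s|)$. So $a^3H^2$
has a positive limit, and the orbit is a local solution. The quantity
$y=|s|/x^3$ obeys
$$y_x=y\,\frac{2Cg-3s-3x(2+s)}{xD},\qquad s=-\epsilon yx^3,\eqno(2.14)$$
whose right side is analytic near $x=0$. On each branch there is therefore
exactly one local solution for each $\kappa=y(0)>0$. Its orbit depends
continuously on $\kappa$, including at $\kappa=0$, which gives the Einstein orbit
$s=0$.

A fixed point of (2.9) with $s\ne0$ has $h=0$ and $x=0$ or $x=1$. It is thus
either $(0,-1)$ or the de Sitter point
$$P=(1,b),\qquad H=\frac1R=\frac{1}{r_c|b|}.\eqno(2.15)$$
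The point $P$ lies on the normal branch if $C>1$ and on the self-accelerating
branch if $C<1$. At $P$ we have $\partial h/\partial x=-C(8-\delta)/(1+C)$ and
$\partial h/\partial s=3/(1+C)$, so the eigenvalues of (2.9) satisfy
$$\lambda^2+2\Big(1+\frac{c^2}{1+C}\Big)\lambda+\frac{3(C-1)}{C+1}=0.\eqno(2.16)$$

We shall use three standard facts about smooth planar systems [19]. A
convergent orbit converges to a fixed point. Exactly two non-constant orbits
tend to a saddle, from opposite sides along its stable direction. At a stable
node with distinct eigenvalues, exactly two orbits arrive along the fast
direction and form a smooth curve through the node, while all others arrive
along the slow direction.

\section{\normalsize\bf{The Generalized Second Law of thermodynamics}}

We adopt the thermodynamic assumptions of [13,14]. Allowing for the moment a
spatial curvature $k=0,\pm1$, define the total effective fluid by
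$$\rho_t=3\Big(H^2+\frac{k}{a^2}\Big),\qquad
\rho_t+p_t=-2\Big(\dot H-\frac{k}{a^2}\Big).\eqno(3.1)$$
On the flat brane $\rho_t=\rho_m+\rho_D+3\epsilon H/r_c$. The fluid and a horizon
of areal radius $R_h$ share a temperature $T>0$, whose form is not needed. The
first law on the horizon and the Gibbs equation in the interior give
$$T\dot S_h=4\pi R_h^3H(\rho_t+p_t),\qquad
T\dot S_I=4\pi R_h^2(\rho_t+p_t)(\dot R_h-HR_h).\eqno(3.2)$$
The GSLT is the requirement that their sum,
$$T\dot S_{tot}=4\pi R_h^2(\rho_t+p_t)\dot R_h,\eqno(3.3)$$
be non-negative. For the flat apparent horizon $R_h=1/H$ this is
$8\pi h^2\ge0$, as found in [14]. From now on the boundary is the event horizon.

\subsection{\normalsize\bf{The event horizon of a general FRW universe}}

In this subsection $a(t)$ is any $C^2$ scale factor on $[t_i,t_f)$ with $H>0$,
$\rho_t>0$ and $a\to\infty$. We assume that $\chi=\int_t^{t_f}dt/a$ is finite, and
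less than $\pi$ if $k=1$. Then $R_E=af(\chi)$, where $f=\sin\chi,\ \chi,\ \sinh\chi$
for $k=1,0,-1$. We have $\dot R_E=HR_E-f_\chi$, and a second differentiation
gives the Raychaudhuri equation of the horizon,
$$a\dot v=-\tfrac12(\rho_t+p_t)R_E,\qquad v\equiv\dot R_E/a.\eqno(3.4)$$
Eq.~(3.3) therefore becomes
$$T\dot S_{tot}=-4\pi a^2R_E\,\frac{d}{dt}\,v^2.\eqno(3.5)$$

Suppose the GSLT holds on $[t_i,t_f)$. Then $|v|$ is non-increasing, so $v$ stays
zero once it vanishes. Hence $v$ cannot change sign and is monotone. By (3.4),
$\rho_t+p_t$ does not change sign.

The converse is essentially the area theorem of [7,8], and a short proof covers
all cases. The function $f_\chi/f$ is decreasing, with derivative
$-(f_\chi/f)^2-k$. Let $\chi_A(t)$ be the point where it equals $aH$, which exists
because $\rho_t>0$. Then $\dot R_E$ has the sign of $\chi-\chi_A$, and
$$\frac{d}{dt}(\chi-\chi_A)=-\frac{3(\rho_t+p_t)}{2a\rho_t}.\eqno(3.6)$$
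Since $\int^\infty da/(a^2H)$ converges, $aH$ is unbounded, and so
$\chi-\chi_A\to0$ along a sequence of times tending to $t_f$. If
$\rho_t+p_t\ge0$ throughout, (3.6) now gives $\chi\ge\chi_A$. If
$\rho_t+p_t\le0$ throughout, it gives $\chi\le\chi_A$. In both cases (3.3) is
non-negative. We have proved:\\

{\bf I.} \emph{The GSLT holds on the event horizon throughout $[t_i,t_f)$ if and
only if $\rho_t+p_t$ does not change sign there. In a flat universe this means
that $H$ is monotone.}\\

In particular, the law cannot be maintained through a phantom crossing, and ever
after, by making $\dot R_E$ and $\rho_t+p_t$ vanish together. No field equation
or property of the DE was used.

\subsection{\normalsize\bf{The event horizon of the DGP brane}}

For an admissible solution, (3.3) takes the form
$$T\dot S_{tot}=\frac{8\pi\,h\,(1-x)}{x^3}.\eqno(3.7)$$
Consider the regions
$$U_1:\ x<1,\ h>0;\qquad U_2:\ x>1,\ h>0;\qquad U_3:\ x>1,\ h<0.$$
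The entropy increases in $U_1$ and $U_3$ and decreases in $U_2$. Every local
solution starts in $U_1$. From (2.9) we find
$$x'=h=\frac{3(s-b)}{2+s}\quad\mbox{on } x=1,\qquad\quad
h'=\frac{Cg_x\,x(1-x)}{2+s}\quad\mbox{on } h=0,\eqno(3.8)$$
$$D'=s(1-x)(2+x)\quad\mbox{on } D=0.\eqno(3.9)$$
Also, for any function $\psi(x)$, the quantity $Y=1+s-C\psi$ satisfies
$$(2+s)Y'=-C(B_1+CB_2)\quad\mbox{on } Y=0,\eqno(3.10)$$
where
$$B_1=3\psi-g-x(1-x)\psi_x,\qquad B_2=x\psi_x[(2+x)\psi-g]-\psi(3\psi-g).$$
This follows by putting $s=C\psi-1$ in $(2+s)Y'=s(2+s)h-Cx\psi_xD$.\\

\emph{(a) Orbits that leave $U_1$.} The curves $x=1$ and $h=0$ meet only at the
fixed point $(1,b)$, which cannot be reached at finite $N$. By (3.8) an orbit can
leave $U_1$ only by crossing $x=1$ with $s>b$, and it then enters $U_2$. There
$x'>x(x-1)$, so $x$ would diverge at finite $N$ if the orbit stayed. It must
therefore leave $U_2$, and by (3.8) it can do so only by crossing $h=0$ into $U_3$.

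It never leaves $U_3$. To see this take $\psi=x^{3/2}$. For $x>1$ and
$\delta\le\frac12$ we have $g\ge\frac32x^2(1+x)>3x^{5/2}$, and hence
$$B_1=\tfrac32(1+x)x^{3/2}-g<0,\qquad B_2=\tfrac12x^{3/2}(3x^{5/2}-g)<0.\eqno(3.11)$$
On entry into $U_3$ we have $1+s=Cg/3>Cx^{3/2}$, that is, $Y>0$. By (3.10) and
(3.11), $Y$ remains positive while $x>1$, and so $s>b$. An exit through $x=1$
would need $s<b$, and an exit through $h=0$ is excluded by (3.8).

Such an orbit is admissible by (2.11). Its entropy decreases precisely while it
is in $U_2$, that is, between the maximum of $R_E$ and the minimum of $H$.

In $U_3$, $H$ increases and $R$ decreases. If $H$ stays bounded, then by (2.8)
the orbit converges to a point with $x\ge1$ and $s\neq0$, which must be $P$. This
is what happens for $\epsilon=-1$, $b>0$, where $s>b$ bounds $H$. It is impossible
for $\epsilon=-1$, $b\le0$. It is also impossible for $\epsilon=+1$, where $s$
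exceeds $b$ and increases. In these two cases $H\to\infty$.\\

\emph{(b) Orbits that stay in $U_1$.} Here $R$ and $|s|$ increase.

Let $\epsilon=-1$, and suppose that $s\ge b$ at some time. Since
$h>3(s-b)/(2+s)$ in $U_1$, $h$ is eventually bounded below by a positive constant.
Then $s\to\infty$ and $h\to3$, so eventually $x'>x$, which contradicts $x<1$. Hence
$s<b$ at all times, which requires $C>1$. As $H$ and $R$ are monotone, the orbit
converges to a fixed point with $s>0$, namely $P$. It is admissible by (2.11).

Let $\epsilon=+1$. Then $H>1/r_c$, and the same monotonicity shows that the orbit
converges to $(0,-1)$ or, if $C<1$, possibly to $P$. An orbit tending to $P$ is
admissible. An orbit tending to $(0,-1)$ has $R\to\infty$. It is not admissible,
because
$$R_E=a\int_a^\infty\frac{da}{Ha^2}<r_c.\eqno(3.12)$$

\emph{(c) The threshold for $\epsilon=-1$, $C>1$.} Initially $D>0$, and by (3.9)
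this persists while $x<1$. By (a) and (b), the part of each orbit in $U_1$ is then
a graph $s=\sigma(x;\kappa)$ over $0<x<1$. Distinct orbits do not meet, so $\sigma$
is strictly increasing in $\kappa$. The GSLT holds at all times exactly when
$\sigma<b$ on $(0,1)$. Otherwise $\sigma>b$ somewhere, which is an open condition
on $\kappa$. The law is thus equivalent to $\kappa\le\kappa_*$ for some
$\kappa_*\in[0,\infty]$.

To show that $\kappa_*>0$, take $\psi=\frac12x^2(3-x)$ and put
$\gamma=\frac12-\delta\ge0$. Then $3\psi-g=(3+\gamma)x^2(1-x)$, and for $0<x<1$
$$B_1=x^2(1-x)\big(\gamma+\tfrac32x\big)>0,\qquad
B_2=x^4(1-x)\big[\tfrac34x(1-x)+\gamma(\tfrac32-x)\big]>0.\eqno(3.13)$$
By (3.10), an orbit that reaches $Y\le0$ in $U_1$ keeps $s\le C\psi-1<b$ while
$x<1$, so it never leaves $U_1$. Now along the orbit $\kappa=0$, $x$ increases
towards the first zero $x_G$ of $1+2x-Cg$, and $x_G<1$ since $C>1$. The identity
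$$(1+2x)\psi-g=x^2(1-x)(\gamma+x)$$
gives $C\psi(x_G)>1$. So this orbit enters $Y<0$ inside $U_1$. By continuity the
same is true for all small $\kappa>0$.

To show that $\kappa_*<\infty$, consider an orbit that stays in $U_1$. On it
$d\ln s/d\ln x=h/(h-1+x)>1$ and $s\to b$ as $x\to1$, so $s<bx$. Fix $x_1\in(0,1)$
with $Cg(x_1)\le\frac12$. For $x\le x_1$ we have $D\ge\frac12$, and (2.14) gives
$(\ln y)_x\ge-12C$. Therefore $\kappa\le e^{12C}y(x_1)\le e^{12C}b/x_1^2$.\\

\emph{(d) The threshold for $\epsilon=+1$.} If $C\ge1$, then $s<0\le b$, and by (a)
no orbit leaves $U_1$. By (b) none is admissible.

If $C<1$, (2.16) shows that $P$ is a saddle. Its stable eigenvector has a non-zero
$x$ component, because $\partial h/\partial s\ne0$. Along it
$x'\simeq\lambda(x-1)$ and $h\simeq(1-\lambda)(1-x)$, with $\lambda<0$. So exactly one
orbit tends to $P$ within $U_1$, and it has $D>0$ near $P$.

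Follow this orbit backwards. Since $s<0$, (3.9) shows that $D$ cannot vanish on
it. Hence $h>1-x>0$, and $x$ and $|s|$ both decrease towards the past. The orbit
thus starts at a fixed point with $x<1$ and $s=0$. For $0\le x<1$,
$$1+2x-Cg\ \ge\ 1+2x-g=(1-x)\big[(1+x)(1+2x)-\delta x^2\big]>0,$$
so this fixed point is the origin. The orbit is therefore a local solution, with
a label that we again call $\kappa_*$. It is a graph $s=\sigma_*(x)$ that falls from
$0$ to $b$.

An orbit with $\kappa>\kappa_*$ lies below this graph and cannot reach $x=1$ with
$s>b$. It stays in $U_1$ without tending to $P$, so it is not admissible. An orbit
with $\kappa<\kappa_*$ lies above the graph. Within $U_1$ it can tend neither to
$(0,-1)$ nor to $P$, so it leaves $U_1$ and (a) applies. Finally, every admissible
orbit has $s>b$ at all times. We have just seen this in $U_1$, it follows from
$h>0$ and $g>3$ in $U_2$, and it was shown in (a) for $U_3$.\\

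Steps (a)--(d) establish the following classification for $0\le\beta\le1/3$. On
each branch $\kappa_*$ is a finite positive number that depends only on $c$ and
$\beta$.\\

{\bf II.} \emph{For $\epsilon=-1$, every local solution is admissible. The GSLT holds
on the event horizon at all times if and only if}
$$(1+\beta)c^2>1\qquad\mbox{and}\qquad 2G{\cal M}\le\kappa_*r_c.\eqno(3.14)$$
\emph{Every other solution violates it in exactly one finite time interval, which
begins at the maximum of $R_E$ and ends at the minimum of $H$. If
$(1+\beta)c^2>1$, all solutions tend to the de Sitter state (2.15). Otherwise
$H\to\infty$.}\\

{\bf III.} \emph{For $\epsilon=+1$, there is no admissible solution if
$(1+\beta)c^2\ge1$. If $(1+\beta)c^2<1$, the admissible solutions are those with
$2G{\cal M}\le\kappa_*r_c$, and they all satisfy}
$$(1+\beta)c^2+2\sqrt{\Omega_{r_c}}<1.\eqno(3.15)$$
\emph{The solution with $2G{\cal M}=\kappa_*r_c$ obeys the GSLT at all times and
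tends to the de Sitter state. Each of the others violates it in exactly one
finite interval, from the maximum of $R_E$ to the minimum of $H$, and has
$H\to\infty$.}\\

The range of $\beta$ in {\bf II} is close to the largest possible. If
$\beta>(\sqrt3-1)/2\simeq0.366$ and $c$ is large enough, the roots of (2.16) are
complex. Orbits tending to $P$ then spiral across $x=1$. Step (b) and the first
paragraph of (a) do not use $\beta\le1/3$, so in that case every solution
violates the law.

The violations do not depend on the particular prescription (3.2). The brane
fluid has
$$\rho_m+\rho_D+p_D=(1+s/2)(\rho_t+p_t),$$
so using it in both terms of (3.2) changes no sign, and {\bf II} and {\bf III}
are unaffected. One may also let $S_h$ be any differentiable function of $R_E$
and give the fluid any positive temperature. At the entry into $U_2$ we then
have $\dot S_h=0$ and $\dot S_I<0$, so every solution excluded above is still
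excluded. A similar argument at the maximum of the horizon appears in [17].

Ref.~[15] uses the effective fluid for $S_h$ and the brane fluid for $S_I$, which
gives $T\dot S_{tot}=4\pi h[2-(2+s)x]/x^3$. On the normal branch this becomes
negative as $x\to1$ in $U_1$, so with that choice every normal-branch solution
violates the law.

\subsection{\normalsize\bf{The threshold in terms of density parameters}}

We now make (3.14) explicit for the model of [14], taking $\epsilon=-1$, $\beta=0$
and $b=c^2-1>0$. Here $g=x^2(1+2x)$. Writing $s=b\varphi(x)$, the orbits in $U_1$
obey
$$\frac{x\varphi_x}{\varphi}=n\equiv\frac{3-g+b(3\varphi-g)}{D},\qquad
D=D_0+b[(2+x)\varphi-g]>0,\eqno(3.16)$$
where $D_0=(1-x^2)(1+2x)$. The roots of (2.16) are $-3$ and $-b/(2+b)$, so $P$ is a
stable node. Its fast direction has $\varphi_x=4/3$ and its slow direction has
$\varphi_x=2c^2/b>2$.

The fast orbit arriving from $x<1$ has $\rho_m>0$ by (2.8), so it is a local
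solution. It lies in $U_1$ near $P$, and by (a) it has always been in $U_1$. Any
other orbit tending to $P$ from $x<1$ has the larger slope, and so lies below it.
The fast orbit is therefore the critical orbit $\kappa=\kappa_*$, and from now on
$\varphi$ denotes its graph. Expanding (3.16) about $x=1$ gives
$$\varphi=1-\frac43(1-x)+\frac{3+7b}{9(12+5b)}(1-x)^2+O\big((1-x)^3\big).\eqno(3.17)$$

For $b=0$ the right side of (3.16) is $n_0=(3-g)/D_0$. The equation can then be
integrated, and the solution equal to $1$ at $x=1$ is
$$\varphi_0(x)=\frac{81\,x^3(1+x)^2}{4\,(1+2x)^4}.\eqno(3.18)$$
Both $\varphi_0$ and $x^{4/3}$ agree with (3.17) to first order. Their quadratic
coefficients are $1/36$ and $2/9$, and the coefficient in (3.17) lies strictly
between these. Hence $\varphi_0<\varphi<x^{4/3}$ just below $x=1$. To extend these
inequalities we use two consequences of (3.16):
$$n-\frac43=\frac{(1-x)^2(5+2x)+b[(1-4x)\varphi+g]}{3D},\qquad
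n-n_0=\frac{b(1-x)[2g-(3+g)\varphi]}{D_0D}.\eqno(3.19)$$

Suppose that $\varphi=x^{4/3}$ somewhere in $(0,1)$. At the largest such $x$ we
must have $n\le4/3$. But there
$$(1-4x)\varphi+g=x^{4/3}\big(1+x^{2/3}+2x^{5/3}-4x\big)\ge0$$
by the inequality of arithmetic and geometric means. Then (3.19) gives $n>4/3$,
a contradiction.

Suppose next that $\varphi=\varphi_0$ somewhere in $[1/20,1)$. At the largest such
$x$ we must have $n\ge n_0$. But
$$(3+g)\varphi_0-2g=\frac{x^2(1-x)^2\,(162x^4+473x^3+468x^2+147x-8)}{4(1+2x)^4}\eqno(3.20)$$
is positive on this interval. Then (3.19) gives $n<n_0$, again a contradiction.

These bounds also determine $\kappa_*$ near $c=1$. Let $b\le1$. For $x\ge1/20$ we
have $\varphi>2g/(3+g)$, which implies $(2+x)\varphi-g>gD_0/(3+g)>0$. For
$x\le1/20$ we have $g\le D_0/2$. Thus $D\ge D_0/2\ge(1-x)/2$ on all of $(0,1)$. The
two bounds on $\varphi$, together with (3.20) and $\varphi>0$, give
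$|2g-(3+g)\varphi|\le Kx(1-x)^2$ with $K$ independent of $b$. By (3.19),
$|(\ln(\varphi/\varphi_0))_x|\le2Kb$. Integrating from $x=1$ gives
$\varphi=\varphi_0e^{O(b)}$ uniformly, and $\kappa_*$ is the limit of $b\varphi/x^3$ as
$x\to0$. Using (2.12), we arrive at the last result.\\

{\bf IV.} \emph{For $\epsilon=-1$ and $\beta=0$, the GSLT holds on the event horizon at
all times if and only if}
$$c>1,\qquad \Omega_{D0}<c^2,\qquad
2\sqrt{\Omega_{r_c}}\le(c^2-1)\,\varphi\Big(\frac{\sqrt{\Omega_{D0}}}{c}\Big),\eqno(3.21)$$
\emph{where $\varphi$ is the solution (3.17) of (3.16). For every $c>1$,}
$$\frac{81\,x^3(1+x)^2}{4\,(1+2x)^4}<\varphi(x)<x^{4/3},\eqno(3.22)$$
\emph{the lower bound for $1/20\le x<1$ and the upper bound for $0<x<1$. As
$c\to1^+$,}
$$\kappa_*=\frac{81}{4}(c^2-1)\big[1+O(c^2-1)\big].\eqno(3.23)$$

Since $n_0>4/3$, the ratio of the upper to the lower bound in (3.22) decreases to
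$1$ as $x\to1$. For $x\ge0.7$ the bounds differ by less than $3\%$.

\section{\normalsize\bf{Conclusions}}

We have determined which solutions of the DGP model with dust and HDE satisfy
the GSLT on the event horizon. On the normal branch they form the family (3.14).
On the self-accelerating branch there is at most one for given $c$, $\beta$ and
$r_c$, and any change of its initial dust mass produces either a violation or a
spurious solution. The first law and thermal equilibrium are assumptions here,
as in [14], although the violations persist under the other prescriptions
considered above. We have no closed formula for $\kappa_*$ in general.

The values used in [14] are $\Omega_{m0}=0.3$, $\Omega_{r_c}=0.12$, $c=1.2$ and
$\beta=0$. For $\epsilon=-1$, (2.12) gives $x_0\simeq0.9835$ and
$s_0\simeq0.693$, which exceeds $b=0.44$. The entropy has increased up to the
present, but (3.21) fails. From now until $x=1$ we have
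$$\frac{x'}{x}>\frac{3(s_0-b)}{2+s_0}-(1-x_0)>0.26,$$
while $-\ln x_0<0.017$. The violation therefore begins before the scale factor
has grown by a further $7\%$. This universe later becomes phantom, yet by
{\bf II} it ends in de Sitter space. So phantom crossing need not lead to the
big rip expected in [12]. For $\epsilon=+1$, statement {\bf III} shows that the
same parameters give no solution of the model, because the length obtained from
the differential equation is not the event horizon.

With the same $\Omega_{m0}$ and $\Omega_{r_c}$ on the normal branch, (3.22) locates
the threshold closely. The right side of the last inequality in (3.21) is below
$0.688$ for $c=1.35$ and above $0.700$ for $c=1.36$. The law fails in the first
case and holds at all times in the second. The fits of [12] prefer
$c\simeq0.77$. For that value, $\beta=0$ and any finite $r_c$, every admissible
solution on either branch violates the GSLT, except the single critical
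solution on the self-accelerating branch.\\

{\bf References:}\\\\
$[1]$ Riess, A. G. et al. (1998), Astron. J. {\bf 116}, 1009;
Perlmutter, S. et al. (1999), Astrophys. J. {\bf 517}, 565.\\\\
$[2]$ Dvali, G., Gabadadze, G. and Porrati, M. (2000), Phys. Lett. {\bf B 485}, 208;
Deffayet, C. (2001), Phys. Lett. {\bf B 502}, 199.\\\\
$[3]$ Jacobson, T. (1995), Phys. Rev. Lett. {\bf 75}, 1260 [gr-qc/9504004].\\\\
$[4]$ Sheykhi, A. and Wang, B. [arXiv:0811.4477].\\\\
$[5]$ Wang, B., Gong, Y. and Abdalla, E. (2006), Phys. Rev. {\bf D 74}, 083520
[gr-qc/0511051].\\\\
$[6]$ Karami, K., Ghaffari, S. and Soltanzadeh, M. M. [arXiv:1101.3240].\\\\
$[7]$ Davies, P. C. W. (1988), Class. Quantum Grav. {\bf 5}, 1349.\\\\
$[8]$ Mohseni Sadjadi, H. (2006), Phys. Rev. {\bf D 73}, 063525 [gr-qc/0512140].\\\\
$[9]$ Setare, M. R. [hep-th/0611165]; Mohseni Sadjadi, H. [gr-qc/0611114].\\\\
$[10]$ Cohen, A. G., Kaplan, D. B. and Nelson, A. E. (1999), Phys. Rev. Lett.
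{\bf 82}, 4971; Li, M. (2004), Phys. Lett. {\bf B 603}, 1;
Huang, Q. G. and Li, M. (2004), JCAP {\bf 0408}, 013.\\\\
$[11]$ \'O Colg\'ain, E. and Sheikh-Jabbari, M. M. (2021), Class. Quantum Grav.
{\bf 38}, 177001.\\\\
$[12]$ Wu, X., Cai, R. G. and Zhu, Z. H. (2008), Phys. Rev. {\bf D 77}, 043502
[arXiv:0712.3604].\\\\
$[13]$ Mazumder, N. and Chakraborty, S. (2010), Gen. Rel. Grav. {\bf 42}, 813
[arXiv:1005.3403].\\\\
$[14]$ Dutta, J., Chakraborty, S. and Ansari, M. (2010) [arXiv:1005.5321].\\\\
$[15]$ Dutta, J. and Chakraborty, S. (2010) [arXiv:1006.2210].\\\\
$[16]$ Kim, H.-C., Lee, J.-W. and Lee, J. [arXiv:1208.3729].\\\\
$[17]$ Yerokhin, D. A. (2026) [arXiv:2607.26089].\\\\
$[18]$ Suresh Kumar, P., Pandey, B. D., Sharma, U. K. and Pankaj (2026)
[arXiv:2611.35025].\\\\
$[19]$ Hartman, P. (1964), \emph{Ordinary Differential Equations} (Wiley);
Hirsch, M. W., Pugh, C. C. and Shub, M. (1977), \emph{Invariant Manifolds},
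Lecture Notes in Mathematics {\bf 583} (Springer).

\end{document}
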